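\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\op}{\operatorname}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\End}{\op{End}}
\newcommand{\ev}{\op{ev}}
\newcommand{\id}{\op{id}}
\newcommand{\rnil}{R_k^{\op{nil}}}
\newcommand{\nhk}{\op{NH}_k}
\newcommand{\lek}{L_{\mathcal{E}}^{\otimes k}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Koszul duality for the local model]
{A short proof of Koszul duality for the local model of Colin, Honda and Tian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid over every field, of the theorem of Colin, Honda and Tian that their local dga $\rnil$ is formal and is quasi-isomorphic to the endomorphism dga of a Koszul complex in categorified quantum $\mathfrak{sl}_2$. The proof needs no prior computation of $H(\rnil)$. By a separate argument we also prove their formality conjecture for the Hecke version $R_k$.
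\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Seidel and Smith \cite{SS} introduced a Lagrangian Floer counterpart of Khovanov homology \cite{Kh}. In \cite{CHT}, Colin, Honda and Tian extend a variant of this theory to transverse links in fibered $3$-manifolds, and they propose dgas which should describe the categories attached to the fiber surface. These dgas are assembled from a local model $R_k$, a twisted tensor product of a Hecke algebra and an exterior algebra. Its associated graded dga $\rnil$ links the construction to categorified quantum $\mathfrak{sl}_2$.

This note has two aims: (1) to simplify the proof of the main result of \cite{CHT} on the local model and (2) to settle the formality conjecture which accompanies it. They are described in Sections~\ref{intro nil} and \ref{intro Hecke} and carried out in Sections~\ref{sec nil} and \ref{sec Hecke}, which are independent of each other. The Floer-theoretic invariance theorems of \cite[Part 1]{CHT} are not treated here. Throughout, $\F$ is an arbitrary field.

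\subsection{Koszul duality}\label{intro nil}

Let $\E$ be the generator of Lauda's categorification \cite{La} of the positive half of quantum $\mathfrak{sl}_2$, so that $\End(\E^{\ot k})$ is the nilHecke algebra $\nhk$. Let $L_\E$ be the complex $\E\xrightarrow{x_1}\E$ in degrees $0$ and $1$. The dga $\rnil$ acts on $\lek$ through a map $\rho_k$, which is recalled in Section~\ref{ssec action}.

\begin{thm}\label{thm main}
The map $\rho_k:\rnil\to\End(\lek)$ is an injective quasi-isomorphism of $q$-graded dgas. Moreover, $\rnil$ is formal as a $q$-graded dga, and $H(\rnil)$ is an exterior algebra on $k$ generators of cohomological degree $1$ and $q$-degrees $-2,-4,\dots,-2k$.
\end{thm}

For $\op{char}(\F)\neq2$ this is \cite[Theorem 1.2.1]{CHT}. The removal of that hypothesis is announced, without proof, in \cite[Remark 6.2.2]{CHT}.

The original proof computes the cohomology of each side separately. For $\rnil$ this takes an inductive spectral sequence, a recursive family of cocycles whose closedness is checked diagrammatically, and an embedding into the dga on $2k$ strands to determine products. The two answers are then compared through their volume forms.

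All of these steps can be omitted. We keep one observation from \cite{CHT}: $\End(\lek)$ is the endomorphism dga of a free resolution $\epsilon:M\to\F$ over the ring $S$ of symmetric polynomials. The new point is that the composite
$$\rnil\xrightarrow{\ \rho_k\ }\End_S(M)\xrightarrow{\ \epsilon\circ-\ }\Hom_S(M,\F)$$
is an \emph{isomorphism of complexes}, because it takes the obvious spanning set to a basis. The second arrow is automatically a quasi-isomorphism, so the first is one too. Formality follows by applying the same test to the Koszul complex of $S$.

\begin{rmk}
The only result about $\nhk$ that we quote is the classical fact (N) of Section~\ref{ssec action}, which the original proof also uses. The splitting of a minimal resolution in Step 3 of our proof is a textbook argument; compare \cite[Section 20.1]{Ei}.
\end{rmk}

\begin{rmk}
A dga of the same shape as $\rnil$, the exterior nil-Coxeter algebra, appears in the earlier work of Eberhardt and Stroppel \cite[Section 9]{ES} as a model for the compactly supported cohomology of the general linear group. We do not use their results.
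\end{rmk}

\subsection{Formality of the Hecke version}\label{intro Hecke}

Colin, Honda and Tian construct cocycles $h_{k,1},\dots,h_{k,k}\in R_k$ of degree one. The following was stated as \cite[Conjecture 6.1.12]{CHT}.

\begin{thm}\label{thm Hecke}
The elements $h_{k,1},\dots,h_{k,k}$ anticommute and square to zero in $R_k$. The resulting map from the exterior algebra on $k$ generators to $R_k$ is a quasi-isomorphism of dgas.
\end{thm}

The proof rewrites the recursion for the $h_{k,i}$ as conjugation by a product of factors $1+tT_i$. Manipulating such products with the Yang--Baxter equation is a technique of Fomin--Stanley \cite{FS} and Fomin--Kirillov \cite{FK}. The coset decomposition in the last step is the one behind the spectral sequence of \cite[Section 6.1.2]{CHT}.

\section{The $q$-graded version}\label{sec nil}

This section contains the whole proof of Theorem~\ref{thm main}. Bidegrees are written as (cohomological degree, $q$-degree), and $\sigma_i$ denotes the transposition $(i,i+1)$ in the symmetric group $\mathfrak{S}_k$.

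\subsection{Definition of $\rnil$}

Let $\Lambda$ be the exterior algebra on generators $\xi_1,\dots,\xi_k$ of bidegree $(1,-2)$. It has the monomial basis $\xi_I$, $I\subset\{1,\dots,k\}$, and $\mathfrak{S}_k$ acts on it by permuting the generators. The dga $\rnil$ is obtained from $\Lambda$ by adjoining generators $s_1,\dots,s_{k-1}$ of bidegree $(0,-2)$ which satisfy the braid relations and
$$s_i^2=0,\qquad s_i\xi_j=\xi_{\sigma_i(j)}s_i.$$
Its differential is given by $d\xi_j=0$ and $ds_i=\xi_i-\xi_{i+1}$. For $w\in\mathfrak{S}_k$, let $s_w$ be the product of the $s_i$ along a reduced word for $w$. The relations show that the elements $\xi_Is_w$ span $\rnil$.

\subsection{The nilHecke algebra and the map $\rho_k$}\label{ssec action}

Let $P=\F[x_1,\dots,x_k]$, with $x_j$ of bidegree $(0,2)$. Let $S=\F[e_1,\dots,e_k]\subset P$ be the polynomial ring on the elementary symmetric polynomials, and let $S_+=(e_1,\dots,e_k)$. The algebra $\nhk$ is generated by the commuting $x_j$ and by elements $\partial_1,\dots,\partial_{k-1}$ of bidegree $(0,-2)$, which satisfy the braid relations and
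\begin{equation}\label{eq NH}
\partial_i^2=0,\qquad x_j\partial_i-\partial_ix_{\sigma_i(j)}=\delta_{j,i}-\delta_{j,i+1}.
\end{equation}
Hence it is spanned by the elements $f\partial_w$ with $f\in P$ and $w\in\mathfrak{S}_k$. It acts on $P$ by multiplications and divided differences. We use the following fact, which holds over $\mathbb{Z}$ and hence over $\F$; see \cite[Section 3]{La} or \cite[Section 2]{KLMS}.
\begin{enumerate}
\item[(N)] $P$ is a graded free $S$-module of rank $k!$, and the action on $P$ gives an isomorphism $\nhk\cong\End_S(P)$.
\end{enumerate}

The complex $\lek$ is $\Lambda\ot\E^{\ot k}$ with differential $D=\sum_j\xi_j\ot x_j$, where $\xi_j$ acts by left multiplication. So by (N),
$$\End(\lek)=\End_\F(\Lambda)\ot\nhk=\End_S(M),\qquad M:=(\Lambda\ot P,\,D),$$
with differential the supercommutator $[D,-]$. The map $\rho_k$ of \cite{CHT} is
$$\rho_k(\xi_j)=\xi_j\ot1,\qquad\rho_k(s_i)=\sigma_i\ot\partial_i.$$
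These operators have the correct bidegrees and satisfy the relations of $\rnil$. Also $[D,\xi_j\ot1]=0$, and \eqref{eq NH} gives
$$[D,\sigma_i\ot\partial_i]=(\xi_i-\xi_{i+1})\sigma_i\ot1=(\xi_i-\xi_{i+1})\ot1,$$
where the last equality holds because $\sigma_i$ is the identity on $\Lambda$ modulo the square-zero element $\xi_i-\xi_{i+1}$. Thus $\rho_k$ is a map of $q$-graded dgas.

\subsection{Proof of Theorem~\ref{thm main}}
\mbox{}

\medskip\noindent\textbf{Step 1: the augmentation.}
Let $\tau:\Lambda\to\F$ take the coefficient of $\xi_1\cdots\xi_k$, let $\ev:P\to\F=S/S_+$ take the constant term, and put $\epsilon=\tau\ot\ev$. The complex $M$ is the tensor product over $\F$ of the complexes $\F[x_j]\xrightarrow{x_j}\F[x_j]$. So $\epsilon:M\to\F$ is a quasi-isomorphism, where $\F$ is placed in bidegree $(k,-2k)$. By (N), $M$ is a bounded complex of finitely generated free $S$-modules. Therefore $\Hom_S(M,-)$ preserves quasi-isomorphisms, and
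$$\epsilon_*:\End_S(M)\to\Hom_S(M,\F),\qquad\phi\mapsto\epsilon\phi,$$
is a quasi-isomorphism.

\medskip\noindent\textbf{Step 2: $\epsilon_*\rho_k$ is bijective.}
We have $\Hom_S(M,\F)=\Lambda^*\ot\Hom_S(P,\F)$ and
\begin{equation}\label{eq key}
\epsilon_*\rho_k(\xi_Is_w)=(\tau\circ\xi_I\circ w)\ot(\ev\circ\,\partial_w).
\end{equation}
Since $P$ is free, every $S$-linear map $P\to\F$ lifts along $\ev$ to an element of $\End_S(P)=\nhk$. Since $\ev\circ f\partial_w=f(0)\ev\circ\,\partial_w$, the $k!$ functionals $\ev\circ\,\partial_w$ span the $k!$-dimensional space $\Hom_S(P,\F)$, so they are a basis of it. For each fixed $w$, the functionals $\tau\circ\xi_I\circ w$ are a basis of $\Lambda^*$, because the pairing $(a,b)\mapsto\tau(ab)$ is perfect and $w$ is invertible.

Hence the elements \eqref{eq key} form a basis of $\Hom_S(M,\F)$. The $\xi_Is_w$ span $\rnil$, so $\epsilon_*\rho_k$ is an isomorphism of complexes. By Step 1, $\rho_k$ is an injective quasi-isomorphism.

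\medskip\noindent\textbf{Step 3: formality.}
Let $\Theta$ be the exterior algebra on generators $\theta_m$ of bidegree $(1,-2m)$, $1\le m\le k$, with zero differential. Consider the Koszul complex
$$K=\big(\Theta\ot S,\ \textstyle\sum_m\theta_m\ot e_m\big),$$
with the $q$-grading shifted so that $\theta_1\cdots\theta_k\ot1$ has bidegree $(k,-2k)$. As in Step 1, taking the coefficient of this element gives a free resolution $\epsilon':K\to\F$. The dga $\Theta$ acts on $K$ by left multiplication. The perfect pairing on $\Theta$ shows that $\theta\mapsto\epsilon'\theta$ is an isomorphism $\Theta\to\Hom_S(K,\F)$ of complexes with zero differential.

The two graded free resolutions are related by $S$-linear, bidegree-preserving, homotopy inverse chain maps $\iota:K\to M$ and $\pi:M\to K$ with $\epsilon\iota=\epsilon'$ and $\epsilon'\pi=\epsilon$. The differential of $K$ vanishes modulo $S_+$, so $\pi\iota\equiv\id$ modulo $S_+$. Hence $\pi\iota$ is invertible by the graded Nakayama lemma. Replacing $\pi$ by $(\pi\iota)^{-1}\pi$, we may assume $\pi\iota=\id$.

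It follows that
$$\lambda(1)=\id,\qquad\lambda(\theta)=\iota\,\theta\,\pi\quad(\theta\in\Theta\text{ of positive degree})$$
defines a map of $q$-graded dgas $\lambda:\Theta\to\End_S(M)$. For every $\theta\in\Theta$, including $\theta=1$, we have $\epsilon\lambda(\theta)=\epsilon'\theta\pi$. So the following diagram commutes:
$$\begin{CD}
\Theta @>{\lambda}>> \End_S(M)\\
@V{\cong}VV @VV{\epsilon_*}V\\
\Hom_S(K,\F) @>{-\circ\pi}>> \Hom_S(M,\F).
\end{CD}$$
The bottom arrow is a homotopy equivalence, so $\lambda$ is a quasi-isomorphism by Step 1. We now have quasi-isomorphisms of $q$-graded dgas
$$\rnil\xrightarrow{\ \rho_k\ }\End(\lek)\xleftarrow{\ \lambda\ }\Theta,$$
which proves the theorem.\qed

\section{The Hecke version}\label{sec Hecke}

We turn to Theorem~\ref{thm Hecke}. Nothing in this section is needed for Theorem~\ref{thm main}.

\subsection{The dga $R_k$ and its cocycles}

Fix $\hbar\in\F$. The dga $R_k$ is obtained from $\Lambda$ by adjoining generators $T_1,\dots,T_{k-1}$ of degree $0$ which satisfy the braid relations and
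\begin{gather*}
T_i^2=1+\hbar T_i,\qquad\xi_jT_i=T_i\xi_j\quad(j\neq i,i+1),\\
\xi_iT_i=T_i\xi_{i+1},\qquad\xi_{i+1}T_i=T_i\xi_i-\hbar(\xi_i-\xi_{i+1}).
\end{gather*}
Its differential is given by $d\xi_j=0$ and $dT_i=\xi_i-\xi_{i+1}$. It is constructed in \cite[Section 6.1.1]{CHT} as a twisted tensor product, with basis $\{T_w\xi_I\}$. In particular $R_1\subset R_2\subset\cdots$. Note that $R_{n-1}$ commutes with $T_n$ and supercommutes with $\xi_n$.

For a formal variable $t$, define elements of $R_n[[t]]$ by
$$B_i(t)=1+tT_i,\qquad A_n(t)=B_1(t)\cdots B_{n-1}(t),\qquad y_n(t)=A_n(t)^{-1}\xi_1A_n(t).$$
The recursion which defines the $h_{k,i}$ in \cite{CHT} says that $h_k(t)=\sum_ih_{k,i}t^i$ satisfies $h_1(t)=t\xi_1$ and $h_k(t)=(1-tT_{k-1}^{-1})\,h_{k-1}(t)\,B_{k-1}(t)$. Since $(1-tT_i^{-1})B_i(t)=1+\hbar t-t^2$, we get
\begin{equation}\label{eq h}
h_k(t)=t(1+\hbar t-t^2)^{k-1}y_k(t).
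\end{equation}

\begin{lemma}\label{lem stable}
We have $y_n^2=0$. Modulo $t^n$, we have $y_{n+1}\equiv y_n$ and $dy_n\equiv0$.
\end{lemma}

\begin{proof}
The first claim follows from $\xi_1^2=0$. Both congruences are clear for $n=1$, so let $n\geq2$ and assume inductively that $y_n\equiv y_{n-1}$ modulo $t^{n-1}$. As $y_{n-1}$ commutes with $T_n$,
$$y_{n+1}-y_n=tB_n^{-1}[y_n,T_n]\equiv0\pmod{t^n}.$$
Next, $dB_i=t(\xi_iB_i-B_i\xi_{i+1})$. The Leibniz rule then telescopes to give $dA_n=t(\xi_1A_n-A_n\xi_n)$, that is, $\alpha:=A_n^{-1}dA_n=t(y_n-\xi_n)$. Therefore
$$dy_n=-\alpha y_n-y_n\alpha=t(\xi_ny_n+y_n\xi_n).$$
This vanishes modulo $t^n$ because $y_{n-1}$ anticommutes with $\xi_n$.
\end{proof}

By the lemma, the coefficient $\eta_m$ of $t^{m-1}$ in $y_n$ is the same for all $n\geq m$, and it is a cocycle of degree one in $R_m$.

\subsection{Anticommutation}

\begin{lemma}\label{lem anti}
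For all $l,m\geq1$, we have $\eta_l\eta_m+\eta_m\eta_l=0$ and $\eta_m^2=0$.
\end{lemma}

\begin{proof}
Take $n>l,m$ and work in $R_{n+1}[[t,u]]$. Put $v=(t-u)/(1+\hbar u)$, so that $t=u+v+\hbar uv$. Expanding both sides verifies the Yang--Baxter equation
$$B_i(v)B_{i+1}(t)B_i(u)=B_{i+1}(u)B_i(t)B_{i+1}(v).$$
Set
$$G(t,u)=\big(B_2(t)B_1(u)\big)\big(B_3(t)B_2(u)\big)\cdots\big(B_n(t)B_{n-1}(u)\big).$$
Applying the equation for $i=1,\dots,n-1$ in turn gives $B_1(v)G(t,u)=G(u,t)B_n(v)$. We can also rewrite $G(t,u)$ as $B_2(t)\cdots B_n(t)A_n(u)$, and $B_2,\dots,B_n$ commute with $\xi_1$. Writing $G=G(t,u)$, we obtain
\begin{equation}\label{eq conj}
y_n(u)=G^{-1}\xi_1G,\qquad B_n(v)^{-1}y_n(t)B_n(v)=G^{-1}y_2(v)G.
\end{equation}
Now
$$(1+\hbar v-v^2)\,y_2(v)=(1+\hbar v)\xi_1+v(\xi_1T_1-T_1\xi_1)-v^2\xi_2,$$
and each of the three terms on the right anticommutes with $\xi_1$. So the two elements in \eqref{eq conj} anticommute. Modulo $t^{n-1}$, the series $y_n(t)\equiv y_{n-1}(t)$ commutes with $B_n(v)$, and hence
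$$y_n(t)y_n(u)+y_n(u)y_n(t)\equiv0\pmod{t^{n-1}}.$$
The coefficient of $t^{l-1}u^{m-1}$ gives the first relation. For $n\geq2m$, the coefficient of $t^{2m-2}$ in $y_n^2=0$ gives $\sum_{a+b=2m}\eta_a\eta_b=0$. The terms with $a\neq b$ cancel in pairs, leaving $\eta_m^2=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm Hecke}}

By \eqref{eq h}, for $i\le k$ the element $h_{k,i}$ equals $\eta_i$ plus a linear combination of $\eta_1,\dots,\eta_{i-1}$. In view of Lemma~\ref{lem anti}, it suffices to show that the map from the exterior algebra on $\eta_1,\dots,\eta_k$ to $R_k$ is a quasi-isomorphism. We use induction on $k$. The case $k=1$ is clear, so let $k\geq2$.

Put $c_p=T_{k-1}\cdots T_p$ for $1\le p\le k$, with $c_k=1$. Each $T_w$ is uniquely of the form $T_{w'}c_p$ with $w'\in\mathfrak{S}_{k-1}$. We also have $c_p\xi_j=\xi_jc_p$ for $j<p$ and $c_p\xi_j=\xi_{j-1}c_p$ for $j>p$. So $R_k$ is a free left $R_{k-1}$-module with ordered basis
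\begin{equation}\label{eq basis}
c_1,\ \dots,\ c_k,\quad c_k\xi_k,\ \dots,\ c_1\xi_1.
\end{equation}
We claim that, modulo the $R_{k-1}$-span of the earlier basis elements,
\begin{equation}\label{eq lead}
dc_p\equiv-c_{p+1}\xi_{p+1}\quad(p<k),\qquad\eta_k\equiv(-1)^{k-1}c_1\xi_1.
\end{equation}
For the first congruence, set $b_r=T_{r-1}\cdots T_p\in R_{k-1}$, with $b_p=1$. Then
$$dc_p=\sum_{r=p}^{k-1}c_{r+1}(\xi_r-\xi_{r+1})b_r=\sum_{r=p}^{k-1}\big(\xi_rb_r\,c_{r+1}-b_r\,c_{r+1}\xi_{r+1}\big).$$

For the second, expand each $B_i^{-1}$ in $y_k$ as a geometric series. This writes $\eta_k$ as a signed sum of words with $k-1$ letters $T_i$, weakly decreasing to the left of $\xi_1$ and increasing to its right. Such a word involves only basis elements $T_w\xi_I$ with $w$ of length at most $k-1$, and length $k-1$ occurs only if its letters $T_i$ form a reduced word for $w$. On the other hand, $R_{k-1}c_1\xi_1$ involves only the coset $\mathfrak{S}_{k-1}\sigma_{k-1}\cdots\sigma_1$. The unique shortest element $\sigma_{k-1}\cdots\sigma_1$ of this coset has length $k-1$ and a single reduced word. So only two words can contribute, namely $(-1)^{k-1}c_1\xi_1$ and $(-1)^kc_2\xi_1T_1=(-1)^k\xi_1c_1$. The latter lies in $R_{k-1}c_1$, which proves \eqref{eq lead}.

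By \eqref{eq lead}, we may replace the second half of \eqref{eq basis} by $dc_{k-1},\dots,dc_1,\eta_k$ and still have a basis. This gives a direct sum of complexes
$$R_k=R_{k-1}\oplus R_{k-1}\eta_k\oplus\bigoplus_{p<k}\big(R_{k-1}c_p\oplus R_{k-1}\,dc_p\big).$$
Each summand in parentheses is the tensor product of $R_{k-1}$ with the acyclic complex $\F c_p\to\F\,dc_p$. Hence $H(R_k)=H(R_{k-1})\oplus H(R_{k-1})[\eta_k]$ is free of rank two over $H(R_{k-1})$, and the induction is complete.\qed

\end{document}
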